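\documentclass[10pt]{article}
\usepackage{a4,amsthm,amsmath,amssymb}

\newcommand{\mm}{\mathcal M}
\newcommand{\bb}{\mathfrak B}
\newcommand{\var}{\operatorname{var}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem*{main-theorem}{Main theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{When the projection of a Markov measure\\ is Gibbsian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu$ be the image of a Markov measure, or of any Gibbs measure with a
H\"older potential, under an identification of symbols that maps one
topological Markov chain onto another. We give a necessary and sufficient
condition for $\nu$ to be a Gibbs measure in Bowen's sense. It involves only
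periodic orbits and the orbits connecting two of them. We also prove that
$\nu$ has a H\"older potential as soon as it is Gibbsian in the sense of
statistical mechanics, and that a hidden Markov measure is Gibbsian exactly
when it can be generated by strictly positive matrices. The main step is a
periodic orbit criterion for the weak Gibbs property, which holds for sofic
images as well.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

When some states of a stationary Markov chain cannot be told apart, one
observes a hidden Markov process, whose memory is in general infinite.
Chazottes and Ugalde \cite{CU} asked when the law of this process is a
Bowen--Gibbs measure (BGM). They proved that it is one under two hypotheses on
the position of the zeros in the transition matrix, and they gave an example
in which it is not.

The same question arises for the output of a deterministic channel \cite{BP},
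and for a spin chain after one step of renormalization \cite{EFS}. Without
forbidden transitions the answer is positive, also when one starts from a BGM
\cite{CU2,PK,Ve,Pi2}. With forbidden transitions, the known sufficient
conditions require some form of mixing along the fibres of the map
\cite{Yo,Ke,Pi1,Pi2}. These are conditions on the map alone. When they fail,
the answer depends on the values of the transition probabilities, and to our
knowledge no general criterion was known. We give one here.

The criterion can be described in physical terms. Above a periodic orbit, the
hidden system splits into finitely many phases, and those of largest pressure
are dominant. Two things can go wrong. First, the dominant phases above two
periodic orbits may be impossible to connect, although the orbits themselves
are connected. Second, the observer may see a slowly decaying mode above
periodic orbits, caused for instance by two competing phases. We prove that
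nothing else can go wrong.

Two rigidity results complete the picture. If the projected measure has
positive and continuous two-sided conditional probabilities, then it has a
H\"older potential. If a hidden Markov measure is a BGM, then it is also the
projection of a Markov chain that satisfies the hypotheses of \cite{CU}. Those
hypotheses are therefore necessary, provided one may change the hidden chain.

The difficulty is that the matrices involved are singular and have zero
entries. A product can then be much smaller than its factors, and one must
bound all products from below using information on periodic orbits only.

\head{Description of the paper.}
Section \ref{setup} fixes the notation and introduces the periodic data. The
results are stated in Section \ref{results} and proved in Section
\ref{proofs}. There we first obtain the lower bound by a combinatorial
argument. We then use transfer operators to get exponential convergence of the
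induced potential, and invariant polytopes to construct positive matrices.
Section \ref{examples} shows that each ingredient of the criterion is needed.
Section \ref{remarks} discusses related work and open questions. Two technical
lemmas are proved in Section \ref{lemmas}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Set-up and periodic data}\label{setup}

\subsection{Set-up}

Let $A$ be a finite alphabet and $M$ a primitive $0$--$1$ matrix indexed by
$A$. The associated topological Markov chain (TMC) is
\[
X=\{x\in A^{\mathbb N_0}:\ M(x(i),x(i+1))=1\text{ for all }i\},
\]
with the shift $\sigma$. We write $x(i:j)=x(i)\cdots x(j)$ and
$S_n\phi=\sum_{j<n}\phi\circ\sigma^j$. All measures are shift-invariant
probability measures. The length of a word $w$ is $|w|$ and its cylinder is
$[w]$. The cylinder of the empty word $\emptyset$ is the whole space. The sign
$\asymp$ means equality up to a factor bounded away from $0$ and $\infty$.

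Let $\pi:A\to B$ be onto, and put $Y=\pi(X)$. Given a measure $\mu$ on $X$,
its \emph{projection} is $\nu=\mu\circ\pi^{-1}$. A word $w$ over $B$ is
\emph{admissible} if it occurs in $Y$. Its \emph{lifts} are the words of $X$
mapped to $w$. In general $Y$ is a sofic shift. If it is a TMC, then it is
primitive, and for $x\ne\emptyset$ the word $uxv$ is admissible exactly when
$ux$ and $xv$ are.

\begin{definition}
A measure $\mu$ on a subshift is \emph{weak Gibbs} if there are a continuous
function $\phi$ and numbers $\delta_n=o(n)$ such that
\[
\bigl|\log\mu[x(0:n-1)]-S_n\phi(x)\bigr|\le\delta_n
\qquad\text{for all $x$ and $n$.}
\]
It is a \emph{BGM} if this holds with $\phi$ H\"older continuous and
$\delta_n$ bounded.
\end{definition}

Markov measures are always assumed to have full support, so they are BGMs. The
next definition is the one used in statistical mechanics \cite{EFS}.

\begin{definition}
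Let $\nu$ be a measure on a TMC $Y$, extended to the two-sided shift $\bar Y$.
For $y\in\bar Y$ and a word $c$ of length $m$, let $y^c$ be $y$ with $y(1:m)$
replaced by $c$. We call $\nu$ \emph{quasilocal} if for every $m$ there is a
continuous function $\gamma_m:\bar Y\to(0,1]$ with the following property. For
every $c$, the conditional probability of $\{y(1:m)=c\}$ given all the other
coordinates equals $\gamma_m(y^c)$, for almost every $y$ with $y^c\in\bar Y$.
\end{definition}

Note that positivity is part of this definition. It covers the Gibbs measures
on $\bar Y$ of all absolutely summable interactions, and the equilibrium
states of all potentials with summable variations.

We recall some classical facts on a BGM $\mu$ on a primitive TMC \cite{Bo,PP}.
It is ergodic, and its potential can be normalized so that
$\int\sum_a e^{\phi(ax)}f(ax)\,d\mu(x)=\int f\,d\mu$, where the sum is over
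the $a$ with $ax\in X$. It follows that, for some $\tau_0<1$,
\begin{equation}\label{qb}
\mu[uv]\asymp\mu[u]\,\mu[v],
\end{equation}
\begin{equation}\label{cross}
\log\frac{\mu[uxv]\,\mu[x]}{\mu[ux]\,\mu[xv]}=O(\tau_0^{|x|}),
\end{equation}
uniformly over the words $uv$ and $uxv$ of $X$ with $x\neq\emptyset$. Moreover
\cite[proof of Proposition 1.14]{Bo},
\begin{equation}\label{psi}
\mu\bigl([u]\cap\sigma^{-|u|-m}[v]\bigr)=\mu[u]\,\mu[v]\,(1+o(1))
\quad\text{as }m\to\infty,
\end{equation}
uniformly in $u$ and $v$. Summing over lifts shows that \eqref{psi} also holds
for $\nu$.

\subsection{Periodic words and chains}\label{chains}

Let $\mu$ be weak Gibbs for $\phi$. For a word $w$ over $B$ of length
$n\geq1$, define two matrices indexed by $A$:
\[
\mm_w(i,j)=\sum_s\exp\Bigl(\sup_{[s]}S_n\phi\Bigr),\qquad
\mm^-_w(i,j)=\sum_s\exp\Bigl(\inf_{[s]}S_n\phi\Bigr).
\]
The sums run over the lifts $s$ of $w$ that begin with $i$ and can be followed
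by $j$. Entry by entry we have
\begin{equation}\label{submult}
\mm_{uv}\le\mm_u\mm_v,\qquad \mm^-_{uv}\ge\mm^-_u\mm^-_v .
\end{equation}
Let $|\mm|$ denote the sum of the entries of $\mm$. After enlarging
$\delta_n$, we have for admissible $w$
\begin{equation}\label{dist}
\mm^-_w\le\mm_w\le e^{\delta_{|w|}}\mm^-_w,\qquad
\bigl|\log|\mm_w|-\log\nu[w]\bigr|\le\delta_{|w|}.
\end{equation}
Here $\delta_n$ is non-decreasing and $o(n)$, and it is bounded if $\mu$ is a
BGM. There is $\kappa\in(0,1)$ such that every non-zero entry of $\mm^-_w$ is
at least $\kappa^{|w|}$.

Let $R_w$ be the $0$--$1$ matrix with the same support as $\mm_w$. We multiply
such matrices as relations, so that $R_{uv}=R_uR_v$. The word $w$ is
admissible exactly when $R_w\ne0$.

A non-empty word $w$ is \emph{periodic} if all its powers are admissible. By
\eqref{submult} and \eqref{dist}, the limit
\[
\lambda(w)=\lim_{n\to\infty}\nu[w^n]^{1/n}
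\]
then exists and is positive. Its logarithm is the pressure of the fibre above
$w^\infty$.

A \emph{class} of $w$ is a strongly connected component $C\subset A$ of the
graph of $R_w$ that contains at least one edge. The numbers
$s_n(C)=\sum_{i,j\in C}\mm_{w^n}(i,j)$ are submultiplicative, because a path
from $C$ to $C$ stays in $C$. We call $C$ \emph{dominant} if
$\lim s_n(C)^{1/n}=\lambda(w)$. In that case
\begin{equation}\label{dom}
s_n(C)\ge\lambda(w)^n\qquad\text{for all }n\ge1 .
\end{equation}

A periodic word is \emph{stable} if $R_w^2=R_w$. Every periodic word has a
stable power. For stable $w$, define a $0$--$1$ matrix $D_w\le R_w$ by
\[
D_w(i,j)=1\iff R_w(i,a)=R_w(a,j)=1\text{ for some $a$ in a dominant class of }w .
\]

\begin{definition}
A \emph{chain} $p$ is a finite sequence whose terms are letters of $B$ or
symbols $w^\omega$ with $w$ stable. Replacing each $w^\omega$ by $w^n$ gives a
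word $p(n)$. The matrix $R_p=R_{p(n)}$ does not depend on $n\geq1$. Let $D_p$
be the product obtained by taking $R_b$ for each letter $b$ and $D_w$ for each
term $w^\omega$. Let $\lambda(p)$ be the product of the $\lambda(w)$ over the
terms $w^\omega$. The chain is \emph{frustrated} if $R_p\ne0$ and $D_p=0$.
\end{definition}

Thus a frustrated chain has lifts, but none of them can use a dominant class
along every periodic stretch.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main result: which projections are Gibbs measures}\label{results}

\begin{definition}
A measure on a TMC with alphabet $B$ is \emph{positively generated} if, for
some $d$, it is the projection of a $1$-step Markov measure on the alphabet
$B\times\{1,\dots,d\}$ in which the transition $(a,i)\to(b,j)$ has positive
probability exactly when $ab$ is admissible.
\end{definition}

\begin{main-theorem}
Let $\mu$ be a BGM on $X$, and suppose that $Y$ is a TMC. The following
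statements about $\nu=\mu\circ\pi^{-1}$ are equivalent.
\begin{itemize}
\item[(i)] $\nu$ is a BGM.
\item[(ii)] $\nu$ is quasilocal.
\item[(iii)] The following two conditions hold.
\begin{itemize}
\item[{\bf (G1)}] If $w,w'$ are periodic and $wzw'$ is admissible, then
\[
\lim_{n\to\infty}\nu[w^nz\,w'^{\,n}]^{1/n}=\lambda(w)\lambda(w').
\]
\item[{\bf (G2)}] There is $\theta\in(0,1)$ such that every periodic word $w$
admits functions $\alpha_w,\alpha'_w$ with
\[
\frac{\nu[uw^nv]}{\lambda(w)^n}=\alpha_w(u)\,\alpha'_w(v)+O(\theta^{n|w|})
\qquad(n\to\infty)
\]
for all words $u,v$. The implied constant may depend on $u$, $v$ and $w$.
\end{itemize}
\end{itemize}
If $\mu$ is a Markov measure, they are also equivalent to the following one.
\begin{itemize}
\item[(iv)] $\nu$ is positively generated.
\end{itemize}
\end{main-theorem}

\begin{remark}\label{matrixform}
For a Markov measure, (iii) is a condition on eigenvalues and eigenvectors.
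Write $\nu[b_1\cdots b_n]=l\,G_{b_1}\cdots G_{b_n}r$ with real matrices $G_b$,
and let $G_w$ be the product along $w$. Then (G2) holds if, for some
$\theta<1$ and all periodic $w$, the number $\lambda(w)$ is a simple
eigenvalue of $G_w$ and all other eigenvalues have modulus at most
$\theta^{|w|}\lambda(w)$. The converse is true when the matrices have minimal
size, since the vectors $lG_u$ and $G_vr$ then span. Given this spectral gap,
(G1) says that $l_wG_zr_{w'}\ne0$. Here $l_w$ is the leading left eigenvector
of $G_w$, and $r_{w'}$ is the leading right eigenvector of $G_{w'}$.
\end{remark}

The proof rests on the following theorem, which needs neither H\"older
continuity nor any hypothesis on $Y$. No uniformity is assumed in (b) or (c).

\begin{theorem}\label{weak}
Let $\mu$ be a weak Gibbs measure on $X$. The following are equivalent.
\begin{itemize}
\item[(a)] $\nu$ is a weak Gibbs measure on $Y$.
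\item[(b)] If $w_1,\dots,w_k$ are periodic and $z_0w_1^nz_1\cdots w_k^nz_k$ is
admissible for all $n\ge1$, then
\[
\lim_{n\to\infty}\nu[z_0w_1^nz_1\cdots w_k^nz_k]^{1/n}
=\lambda(w_1)\cdots\lambda(w_k).
\]
\item[(c)] No chain is frustrated.
\end{itemize}
\end{theorem}

Statement (iv) comes from a more general fact. A measure $\nu$ has
\emph{finite rank} if the infinite matrix $(\nu[uv])_{u,v}$ has finite rank.
Projections of Markov measures have this property.

\begin{theorem}\label{real}
Every BGM of finite rank on a primitive TMC is positively generated.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorem}\label{proofs}

\subsection{Frustration and the weak Gibbs property}

In this subsection $\mu$ is weak Gibbs and $Y$ is arbitrary. The following
lemma is proved in Section \ref{lemmas}.

\begin{lemma}\label{growth}
Let $p$ be a chain. If $D_p(i,j)=1$, then
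$\mm_{p(n)}(i,j)\ge e^{-o(n)}\lambda(p)^n$, and $o(n)$ can be replaced by
$O(1)$ when $\mu$ is a BGM. If $D_p(i,j)=0$, then
$\limsup\mm_{p(n)}(i,j)^{1/n}<\lambda(p)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{weak}]
If $\nu$ is weak Gibbs, then $\log\nu[uv]=\log\nu[u]+\log\nu[v]+o(|uv|)$ for
admissible $uv$, and (b) follows. By Lemma \ref{growth}, a frustrated chain
violates (b). It remains to prove that (c) implies (a).

\head{Step 1: a supermultiplicative lower bound.}
For an admissible word $z\ne\emptyset$, put
\[
f(z)=\max_{p:\ R_p=R_z}\ \min\{\mm^-_z(i,j):\ D_p(i,j)=1\}.
\]
The word $z$ is itself one of the chains $p$ allowed here. By (c), each
minimum is over a non-empty set. It is positive because $D_p\le R_p=R_z$.
Hence $0<f(z)\le|\mm_z|$. If $uv$ is admissible, we concatenate optimal chains
for $u$ and $v$ and use \eqref{submult} to get $f(uv)\ge f(u)f(v)$.

The functions $g(z)=\log|\mm_z|$ and $-\log f(z)$ are therefore subadditive on
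admissible words. So is their sum
\[
q(z)=g(z)-\log f(z)\ge0 .
\]
Put $q_n=\max_{|z|=n}q(z)$ and $\beta=\lim q_n/n=\inf q_n/n$. We shall prove
that $\beta=0$.

Suppose that $\beta>0$. Fix integers $L$ and $N$ with
\[
\beta L>2\log(1/\kappa),\qquad N-1>L\cdot\#A\cdot4^{(\#A)^2},
\]
and put $h=2^{\#A+1}$. Let $n$ tend to infinity through multiples of $N^h$,
and choose $z$ of length $n$ with $q(z)\ge\beta n$.

Uniformly over admissible words $y$ of length at most $n$, we have
$q(y)\le\beta|y|+o(n)$. Applying this also to the parts of $z$ on either side
of a subword, we get
\begin{equation}\label{tight}
q(y)=\beta|y|+o(n)\qquad\text{for every subword $y$ of $z$.}
\end{equation}
So $q$ is additive on subwords of $z$, up to $o(n)$. It is the sum of two
subadditive functions, so each of them has the same property. In particular,
\begin{equation}\label{add}
g(yy')=g(y)+g(y')+o(n)\qquad\text{for every subword $yy'$ of $z$.}
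\end{equation}

\head{Step 2: a homogeneous subword.}
For a word $y$, let $I(y)$ be the family of the images $UR_y$ of the subsets
$U\subset A$, and let $I'(y)$ be the family of their preimages $R_yU$. Neither
$\#I(y)$ nor $\#I'(y)$ decreases when we pass to a subword, and their sum is
at most $h$.

Cut $z$ into $N$ blocks of equal length. If the sum is larger for some block
than for the whole word, pass to that block and repeat. This happens fewer
than $h$ times. We obtain a subword $y=y_1\cdots y_N$ whose blocks have a
common length $\ell\ge n/N^h$, and such that $\#I$ and $\#I'$ are constant on
the words $y_s\cdots y_t$, $1\le s\le t\le N$. Since
$I(y_1\cdots y_s)\subset I(y_s)$ and $I'(y_s\cdots y_N)\subset I'(y_s)$, it
follows that
\begin{equation}\label{images}
I(y_1\cdots y_s)=I(y_s),\qquad I'(y_s\cdots y_N)=I'(y_s).
\end{equation}

\head{Step 3: a periodic word of large weight.}
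By \eqref{submult}, there are $i_0,\dots,i_N\in A$ such that
\begin{equation}\label{path}
\prod_{t=1}^N\mm_{y_t}(i_{t-1},i_t)\ge(\#A)^{-N-1}|\mm_y| .
\end{equation}
Give each $t\in\{1,\dots,N-1\}$ the label
$(R_{y_1\cdots y_t},\,i_t,\,R_{y_{t+1}\cdots y_N})$. By the choice of $N$, some
label occurs more than $L$ times. So there are $s<t$ with the same label and
with $t-s\ge L$. Put $w=y_{s+1}\cdots y_t$ and $i=i_s=i_t$.

By \eqref{add}, $|\mm_y|=e^{o(n)}\prod_k|\mm_{y_k}|$. Hence each factor on the
left of \eqref{path} is at least $e^{-o(n)}$ times the sum of the entries of
its matrix. Together with \eqref{submult} and \eqref{dist}, this gives
$\mm^-_w(i,i)\ge e^{-o(n)}|\mm_w|$. In particular $w$ is periodic, and
\begin{equation}\label{heavy}
\lambda(w)\ge\mm^-_w(i,i)\ge e^{-o(n)}|\mm_w| .
\end{equation}

The equality of the labels also says that $R_w$ fixes each set of
$I(y_1\cdots y_s)$ when acting on the right, and each set of
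$I'(y_{t+1}\cdots y_N)$ when acting on the left. By \eqref{images},
\begin{equation}\label{absorb}
R_{y_s}R_w=R_{y_s},\qquad R_wR_{y_{t+1}}=R_{y_{t+1}} .
\end{equation}

\head{Step 4: the contradiction.}
Let $w^k$ be a stable power of $w$. Consider the subword $x=y_s\,w\,y_{t+1}$
of $z$ and the chain $p=y_s\,(w^k)^\omega\,y_{t+1}$. By \eqref{absorb},
$R_p=R_x$.

Let $D_p(j,j')=1$. Then some state $a$ in a dominant class of $w^k$ satisfies
\[
(R_{y_s}R_w^k)(j,a)=(R_w^kR_{y_{t+1}})(a,j')=1 .
\]
This class is contained in a class $C$ of $w$, which is dominant because
$\lambda(w^k)=\lambda(w)^k$. By \eqref{dom}, \eqref{dist} and \eqref{heavy},
there are $a',a''\in C$ with $\mm^-_w(a',a'')\ge e^{-o(n)}|\mm_w|$.

Powers of $R_w$ lead from $a$ to $a'$ and from $a''$ to $a$. So
\eqref{absorb} gives $R_{y_s}(j,a')=R_{y_{t+1}}(a'',j')=1$, and therefore
\[
\mm^-_x(j,j')\ge\kappa^{2\ell}e^{-o(n)}|\mm_w| .
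\]
This holds whenever $D_p(j,j')=1$, so it is a lower bound for $f(x)$. On the
other hand $\nu[x]\le\nu[w]$, so $|\mm_x|\le e^{o(n)}|\mm_w|$. Thus
\[
q(x)\le2\ell\log(1/\kappa)+o(n).
\]
But $q(x)\ge\beta L\ell-o(n)$ by \eqref{tight}. Since $\ell\ge n/N^h$, this
contradicts the choice of $L$. Hence $\beta=0$.

\head{Step 5: the potential.}
For an admissible word $z=z_1\cdots z_m$ we have
\[
\sum_k\log f(z_k)\le\log f(z)\le g(z)\le\sum_kg(z_k),
\]
so $|g(z)-\sum_kg(z_k)|\le\sum_kq(z_k)$. For a point $y\in Y$ put
$g_n(y)=g(y(0:n-1))$. Cut $y(0:n-1)$ into blocks of length $k$, with shorter
blocks at the two ends, and average over the $k$ ways of doing so. This gives
\[
\limsup_{n\to\infty}\frac1n\bigl\|g_n-S_n(g_k/k)\bigr\|_\infty\le\frac{q_k}k ,
\]
and the right side tends to $0$ as $k\to\infty$.

We now use Cuneo's theorem \cite{Cu}. If a sequence of continuous functions
$g_n$ satisfies $\inf_\psi\limsup_n\frac1n\|g_n-S_n\psi\|_\infty=0$, where
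$\psi$ ranges over the continuous functions, then the infimum is attained. By
\eqref{dist}, $\nu$ is weak Gibbs for a function $\psi$ that attains it.
\end{proof}

\subsection{Reduction to two periodic orbits}

\begin{proposition}\label{two}
In the setting of the main theorem, (G1) and (G2) imply that $\nu$ is weak
Gibbs.
\end{proposition}

\begin{proof}
Since $\mu$ is a BGM, we have $\mm_{uv}\asymp\mm_u\mm_v$ entry by entry, and
$\nu[w]\asymp|\mm_w|$. We let $\mm_\emptyset$ be the identity.

By (G2), $\nu[w^n]=O(\lambda(w)^n)$ for each periodic $w$. So for each chain
$p$ the matrices $\mm_{p(n)}/\lambda(p)^n$ are bounded. Choose a limit point
$\Pi_p$ of this sequence. By Lemma \ref{growth}, its support is $D_p$.

Let $w$ be stable and put $\Pi=\Pi_{w^\omega}$. Condition (G2) gives
\[
\alpha_w(u)\,\alpha'_w(v)=\lim_{n\to\infty}\frac{\nu[uw^nv]}{\lambda(w)^n}
\asymp|\mm_u\Pi\mm_v| ,
\]
with constants independent of $u$ and $v$. The left side is a product, so
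\[
|\mm_u\Pi\mm_v|\,|\Pi|\asymp|\mm_u\Pi|\,|\Pi\mm_v| .
\]
Take $u=p(n)$ and $v=p'(n')$, divide by $\lambda(p)^n\lambda(p')^{n'}$, and
pass to the limit along suitable subsequences. We conclude that
\begin{equation}\label{splice}
D_pD_w\ne0\ \text{ and }\ D_wD_{p'}\ne0
\quad\Longrightarrow\quad D_pD_wD_{p'}\ne0 .
\end{equation}

Now let $R_p\ne0$. Since $Y$ is a primitive TMC, $p$ can be extended on both
sides to a chain
$\tilde p=w_1^\omega z_1w_2^\omega\cdots z_{k-1}w_k^\omega$ with
$R_{\tilde p}\ne0$. By (G1) and Lemma \ref{growth}, none of the chains
$w_i^\omega z_iw_{i+1}^\omega$ is frustrated. Induction with \eqref{splice}
gives $D_{\tilde p}\ne0$, and hence $D_p\ne0$. So Theorem \ref{weak} applies.
\end{proof}

\subsection{Exponential convergence of the induced potential}\label{operators}

We stay in the setting of the main theorem. As in \cite{CU}, the candidate for
the potential of $\nu$ is the limit of
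\[
\psi_n(y)=\log\frac{\nu[y(0:n)]}{\nu[y(1:n)]} .
\]
For letters $a,b\in B$ put
\[
\Delta_{ab}(w)=\nu[awb]\,\nu[w]-\nu[aw]\,\nu[wb].
\]
If $y(0:n+1)=awb$, then
\begin{equation}\label{incr}
e^{\psi_{n+1}(y)-\psi_n(y)}-1=\frac{\Delta_{ab}(w)}{\nu[aw]\,\nu[wb]} .
\end{equation}
If $w\ne\emptyset$ and $awb$ is not admissible, then $\Delta_{ab}(w)=0$.

We express $\Delta_{ab}$ through operators on functions on $X\times X$. Let
$\var_m$ denote the largest oscillation of a function on a cylinder of length
$m$. Let $\phi$ be the normalized potential of $\mu$, and choose
$\tau_0<\tau<1$ with $\var_m\phi=O(\tau_0^m)$. Let $\bb$ be the Banach space
of complex functions on $X\times X$ with
\[
\|\Phi\|=\|\Phi\|_\infty+\sup_{m\ge1}\tau^{-m}\var_m\Phi<\infty .
\]
For $|w|=n$ define
\[
T_w\Phi(x,x')=\sum_{s,s'}e^{S_n\phi(sx)+S_n\phi(s'x')}\,\Phi(sx,s'x'),
\]
where $s,s'$ run over the lifts of $w$ such that $sx,s'x'\in X$. Then
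$T_{uv}=T_vT_u$, and $T_w=0$ if $w$ is not admissible.

For an operator $T$, let $\chi(T)$ be the infimum of the $\varepsilon$ such
that finitely many balls of radius $\varepsilon$ cover the image of the unit
ball. The next lemma is proved in Section \ref{lemmas}.

\begin{lemma}\label{compact}
We have $\chi(T_w)=O(\tau^{|w|}\nu[w]^2)$. If the words $w_k$ are admissible
and $|w_k|\to\infty$, then $T_{w_k}/\nu[w_k]^2$ has a subsequence that
converges in operator norm.
\end{lemma}

For $a,b\in B$ put
\begin{gather*}
\Phi_a(x,x')=\sum_{i:\ \pi(i)=a,\ ix\in X}e^{\phi(ix)},\\
\Lambda_b(\Phi)=\iint\bigl(1_{\pi(x(0))=b}-1_{\pi(x'(0))=b}\bigr)\,
\Phi(x,x')\,d\mu(x)\,d\mu(x').
\end{gather*}
The normalization of $\phi$ gives $\Lambda_b(T_w\Phi_a)=\Delta_{ab}(w)$.

We now discard the part of $\bb$ that the observer cannot see. Let $\bb_1$ be
the closed span of all the $T_u\Phi_a$. Let $\bb_0$ be the set of
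$\Phi\in\bb_1$ such that $\Lambda_b(T_v\Phi)=0$ for all $v$ and $b$. Empty
words are allowed in both definitions. Both subspaces are invariant, so $T_w$
induces an operator $Q_w$ on $\bb_1/\bb_0$. By construction:
\begin{itemize}
\item[$(*)$] a bounded operator $P$ on $\bb_1/\bb_0$ is zero if
$\Lambda_b(Q_vPQ_u\Phi_a)=0$ for all $a,b,u,v$.
\end{itemize}
Restriction to an invariant subspace at most doubles $\chi$, and passing to a
quotient does not increase it. Hence
\begin{equation}\label{chi}
\chi(Q_w)=O(\tau^{|w|}\nu[w]^2).
\end{equation}

\begin{lemma}\label{finish}
Suppose that
\begin{equation}\label{decay}
\|Q_w\|=O(\eta^{|w|}\nu[w]^2)\qquad\text{for some }\eta<1 .
\end{equation}
Suppose also that $\nu[aw]$ and $\nu[wb]$ are at least $e^{-o(|w|)}\nu[w]$,
uniformly over admissible words $awb$. Then $\nu$ is a BGM.
\end{lemma}

\begin{proof}
We have $\Delta_{ab}(w)=O(\|Q_w\|)$. By \eqref{incr},
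$\|\psi_{n+1}-\psi_n\|_\infty$ is exponentially small. Since $\psi_n$ depends
on $n+1$ coordinates, the limit $\psi$ is H\"older continuous. Finally,
\[
\log\nu[y(0:n)]=\sum_{j=0}^{n-1}\psi_{n-j}(\sigma^jy)+\log\nu[y(n)]
=S_{n+1}\psi(y)+O(1).\qedhere
\]
\end{proof}

We shall use two results on operators on a complex Banach space. We write
$\varrho$ for the spectral radius.
\begin{itemize}
\item Nussbaum's theorem \cite{Nu}: every point of the spectrum of $T$ with
modulus larger than $\lim\chi(T^n)^{1/n}$ is isolated in the spectrum.
\item The generalized Berger--Wang formula \cite{Mo,ST}: if $\mathcal A$ is a
finite set of bounded operators and $\mathcal A^m$ is the set of their
products of length $m$, then
\[
\lim_m\max_{T\in\mathcal A^m}\|T\|^{1/m}
=\max\Bigl\{\lim_m\max_{T\in\mathcal A^m}\chi(T)^{1/m},\
\limsup_m\max_{T\in\mathcal A^m}\varrho(T)^{1/m}\Bigr\}.
\]
\end{itemize}

\begin{proposition}\label{gap}
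If $\nu$ is weak Gibbs and satisfies (G2), then it is a BGM.
\end{proposition}

\begin{proof}
We may assume that $\theta\ge\tau$. We first show that every periodic $w$
satisfies
\begin{equation}\label{radius}
\varrho(Q_w)\le\varrho_0:=\theta^{|w|}\lambda(w)^2 .
\end{equation}
Insert (G2) into the definition of $\Delta_{ab}(uw^nv)$. The two leading terms
cancel, and we are left with $\Delta_{ab}(uw^nv)=O(\varrho_0^n)$. For large
$|t|$,
\[
\Lambda_b\bigl(Q_v(t-Q_w)^{-1}Q_u\Phi_a\bigr)
=\sum_{n\ge0}t^{-n-1}\Delta_{ab}(uw^nv),
\]
and the right side is holomorphic in the region $|t|>\varrho_0$. By
\eqref{chi} and Nussbaum's theorem, the spectrum of $Q_w$ is discrete in this
region. So the identity holds there outside the spectrum. If a point of the
spectrum lay in the region, its Riesz projection would be zero by $(*)$, which
is impossible. This proves \eqref{radius}.

We have $\lambda(w)\le|\mm_w|=O(\nu[w])$. If $w$ is not periodic, then $Q_w$
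is nilpotent. So $\varrho(Q_w)=O(\theta^{|w|}\nu[w]^2)$ for all non-empty $w$.

Fix $\varepsilon>0$ with $\theta e^{6\varepsilon}<1$. Since $\nu$ is weak
Gibbs, there is $k$ such that
\begin{equation}\label{blocks}
\Bigl|\log\nu[z]-\sum_i\log\nu[z_i]\Bigr|\le\varepsilon|z|
\end{equation}
for all admissible words $z=z_1\cdots z_m$ with $|z_i|=k$. Let $\mathcal A$ be
the set of operators $Q_z/\nu[z]^2$, where $z$ is admissible of length $k$. By
\eqref{chi}, \eqref{blocks} and the bound on $\varrho(Q_w)$, both terms on the
right of the Berger--Wang formula are at most $(\theta e^{2\varepsilon})^k$.
Using \eqref{blocks} again, we get
\[
\|Q_z\|=O\bigl((\theta e^{5\varepsilon})^{|z|}\nu[z]^2\bigr)
\qquad\text{when $k$ divides $|z|$.}
\]
Adding fewer than $k$ letters to $z$, in an admissible way, changes $\nu[z]$
by a factor $e^{o(|z|)}$. So \eqref{decay} holds with
$\eta=\theta e^{6\varepsilon}$, and Lemma \ref{finish} applies.
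\end{proof}

\begin{proposition}\label{dlr}
If $\nu$ is quasilocal, then it is a BGM.
\end{proposition}

\begin{proof}
Let $ucv$ be admissible, with $u,v\ne\emptyset$ and $|c|=m$. Place $c$ at the
sites $1,\dots,m$. By quasilocality,
\begin{equation}\label{avg}
\nu[ucv]=\bar\gamma\cdot\nu\bigl([u]\cap\sigma^{-|u|-m}[v]\bigr),
\end{equation}
where $\bar\gamma$ is an average of values of $\gamma_m$ on the cylinder of
$ucv$.

Fix $m$ such that the error in \eqref{psi} is at most $1/2$. Then
$\nu[ucv]\ge\frac12(\min\gamma_m)\,\nu[uc]\,\nu[v]$. It follows that, for some
$c_0>0$,
\begin{equation}\label{lower}
\nu[uv]\ge c_0\,\nu[u]\,\nu[v]\qquad\text{for all admissible }uv .
\end{equation}
Indeed, we have just proved this for $|u|>m$, and a shorter $u$ can be
extended to the left to length $m+1$.

Next, given $\varepsilon>0$, fix $m$ such that the error in \eqref{psi} is at
most $\varepsilon$. Let $axb$ be admissible, and write $x=x'cx''$ with $|c|=m$
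and $c$ in the middle. If $x$ is long enough, then $\gamma_m$ is constant up
to a factor $1\pm\varepsilon$ on the cylinder of $x$. Apply \eqref{avg} and
\eqref{psi} to the four words $axb$, $x$, $ax$ and $xb$. This gives
\[
\frac{\nu[axb]\,\nu[x]}{\nu[ax]\,\nu[xb]}=1+O(\varepsilon).
\]
Hence $\Delta_{ab}(x)=o(\nu[x]^2)$ uniformly as $|x|\to\infty$.

Let $w_k$ be admissible words with $|w_k|\to\infty$. By Lemma \ref{compact}, a
subsequence of $Q_{w_k}/\nu[w_k]^2$ converges in norm to an operator $P$.
Since $\nu[uw_kv]\le\nu[w_k]$,
\[
\Lambda_b(Q_vPQ_u\Phi_a)=\lim_k\frac{\Delta_{ab}(uw_kv)}{\nu[w_k]^2}=0 .
\]
So $P=0$ by $(*)$. It follows that the maximum of
$\|Q_w\|/(c_0\nu[w])^2$ over admissible words of length $n$ tends to $0$. By
\eqref{lower} this maximum is submultiplicative in $n$, so it tends to $0$
exponentially fast. This is \eqref{decay}, and \eqref{lower} gives the other
hypothesis of Lemma \ref{finish}.
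\end{proof}

\subsection{Construction of positive matrices}

\begin{proof}[Proof of Theorem \ref{real}]
Let $\nu$ be a BGM of finite rank. It satisfies \eqref{qb} and \eqref{cross}.

For each letter $b$ we consider real functions on the set of words $u$ such
that $ub$ is admissible, with the norm $\|h\|=\sup_u|h(u)|/\nu[u]$. For an
admissible word $v$ beginning with $b$, put $h_v(u)=\nu[uv]/\nu[v]$. Let $H_b$
be the affine span of these functions. It has finite dimension, and its
elements satisfy $h(\emptyset)=1$. All topological notions below are relative
to $H_b$. The set
\[
O_b=\{h\in H_b:\ \inf_uh(u)/\nu[u]>0\}
\]
is open and convex. By \eqref{qb}, the closed convex hull $K_b$ of the $h_v$
is a compact subset of $O_b$.

Let $wb$ be admissible and let $a$ be the first letter of $w$. For $h\in O_b$
put $F_{wb}h(u)=h(uw)/h(w)$. Write $h=\sum_ic_ih_{v_i}$ in a fixed affine basis
of $H_b$. Then
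\begin{equation}\label{proj}
F_{wb}h=\sum_i\frac{c_i\,h_{v_i}(w)}{h(w)}\;h_{wv_i},
\end{equation}
and the coefficients sum to $1$. Together with \eqref{qb}, this shows that
$F_{wb}$ maps $O_b$ into $O_a$. It is a projective map, so it preserves convex
hulls. It is also the composition of the maps attached to the two-letter
subwords of $wb$.

Choose compact convex neighbourhoods $W^0_b\subset O_b$ of the sets $K_b$. On
$W^0_b$ the coefficients in \eqref{proj} are bounded uniformly in $w$. By
\eqref{cross}, $\|h_{wv_i}-h_{wv_j}\|\to0$ uniformly as $|w|\to\infty$. Hence
there is $k\ge1$ such that $F_{wb}(W^0_b)\subset\intr W^0_a$ whenever $|w|=k$.

Define $W^{j+1}_a$ inductively as the closed $\varepsilon$-neighbourhood of
the convex hull of $\bigcup_bF_{ab}(W^j_b)$. For $\varepsilon=0$ we have
$W^j_a\subset O_a$ for $j\le k$, and $W^k_a\subset\intr W^0_a$. By continuity
the same holds for some small $\varepsilon>0$, which we fix. Let $W_a$ be the
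convex hull of $W^0_a\cup\dots\cup W^{k-1}_a$. Then
\[
F_{ab}(W_b)\subset\intr W_a\qquad\text{for all admissible }ab .
\]

Choose a polytope inside $W_a$ that contains $\bigcup_bF_{ab}(W_b)$ in its
interior. List its vertices as $h_{a,1},\dots,h_{a,d}$, with repetitions so
that $d$ does not depend on $a$. Each $F_{ab}h_{b,j}$ is a convex combination
of the $h_{a,i}$ in which all coefficients are positive. So there are strictly
positive matrices $G_{ab}$ such that
\[
h_{b,j}(ua)=\sum_ih_{a,i}(u)\,G_{ab}(i,j).
\]
Iterating this identity, we find for every admissible word $b_0\cdots b_n$
\[
|G_{b_0b_1}\cdots G_{b_{n-1}b_n}|=\sum_jh_{b_n,j}(b_0\cdots b_{n-1})
\asymp\nu[b_0\cdots b_n].
\]

The matrix with blocks $G_{ab}$, and zero blocks for forbidden pairs, is
primitive. Let $\rho$ be its Perron eigenvalue. Dividing by $\rho$ and
conjugating by a positive diagonal matrix makes it stochastic. The resulting
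Markov measure has a projection $\nu'$ with
$\nu'[w]\asymp\rho^{-|w|}\nu[w]$. Summing over words of equal length gives
$\rho=1$. So $\nu'$ is an invariant measure equivalent to the ergodic measure
$\nu$, and hence $\nu'=\nu$.
\end{proof}

\subsection{Proof of the main theorem}

Proposition \ref{dlr} shows that (ii) implies (i). Propositions \ref{two} and
\ref{gap} show that (iii) implies (i).

Assume (i), so that $\nu$ satisfies \eqref{qb} and \eqref{cross}. Then (G1)
follows from \eqref{qb}.

For (G2), let $w$ be periodic. Put $\alpha_w(u)=0$ if $uw$ is not admissible,
and $\alpha'_w(v)=0$ if $wv$ is not admissible. In the remaining case,
\eqref{cross} shows that the sequences
\[
\log\frac{\nu[uw^n]}{\nu[w^n]},\qquad\log\frac{\nu[w^nv]}{\nu[w^n]}
\]
have increments $O(\tau_0^{n|w|})$, so they converge at that rate. For $u=w$
the limit must be $\log\lambda(w)$. Hence $\nu[w^n]/\lambda(w)^n$ converges at
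the same rate. One more use of \eqref{cross}, with $x=w^n$, gives (G2).

Statement (ii) is classical for a BGM. By \eqref{cross}, the logarithms of the
ratios $\nu[ucv]/\nu[uc'v]$, with $|c|=|c'|$, converge uniformly as $u$ and
$v$ are extended outwards. Martingale convergence then identifies the
conditional probabilities.

Finally, let $\mu$ be Markov. Then (i) implies (iv) by Theorem \ref{real}. The
converse is the main theorem of \cite{CU}, in the case where all the blocks of
the transition matrix above admissible pairs are strictly positive. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and counterexamples}\label{examples}

Let $G_b$, $b\in B$, be non-negative square matrices whose sum is primitive.
Let $\rho$ be the Perron eigenvalue of the sum, and let $l,r$ be its positive
eigenvectors, with $lr=1$. The formula
\[
\nu[w]=\rho^{-|w|}\,l\,G_w\,r
\]
defines the projection of a $1$-step Markov measure on the alphabet
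$\{(i,b,j):G_b(i,j)>0\}$. For this measure
$\lambda(w)=\rho^{-|w|}\varrho(G_w)$. In the examples below, $Y$ is a full
shift and $J$ is a square matrix of ones.

\subsection{Condition (G1) is needed}

For positive numbers $s,t\ne1$, take the $4\times4$ matrices
\[
G_0=\begin{pmatrix}\operatorname{diag}(1,s)&0\\ J&0\end{pmatrix},\qquad
G_1=\begin{pmatrix}0&\mathrm{Id}\\ 0&\operatorname{diag}(1,t)\end{pmatrix}.
\]
The matrix $G_1G_0$ has rank one. So $G_w$ has only one non-zero eigenvalue
when $w$ contains both letters, and (G2) holds by Remark \ref{matrixform}.

If $s<1<t$, then $\nu[0^n1^n]\asymp\rho^{-2n}(1+s^nt^n)$, whereas
$\lambda(0)\lambda(1)=\rho^{-2}t$. So (G1) fails, and $\nu$ is not even weak
Gibbs.

If $s,t<1$, cut $w$ at each passage from $1$ to $0$. Up to a bounded factor,
$|G_w|$ is the product of the numbers $1+s^{i-1}t^{j-1}\in[1,2]$ over the
resulting blocks $0^i1^j$ with $i,j\ge1$. Hence
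$\nu[uv]\asymp\nu[u]\nu[v]$, so (G1) holds and $\nu$ is a BGM. The map $\pi$
is the same in both cases.

\subsection{Long periods and a uniform rate are needed}\label{jsr}

Let $E_1,\dots,E_m$ be non-negative square matrices with $E_m=0$. Their joint
spectral radius is $\hat\varrho=\lim_n\max_{|w|=n}\|E_w\|^{1/n}$. By \cite{BW}
it equals $\sup_w\varrho(E_w)^{1/|w|}$. Take
\[
G_0=J,\qquad G_b=\begin{pmatrix}1&0\\0&E_b\end{pmatrix}\quad(1\le b\le m).
\]

\begin{proposition}
The measure $\nu$ is weak Gibbs if and only if $\hat\varrho\le1$. It is a BGM
if and only if $\hat\varrho<1$.
\end{proposition}

\begin{proof}
If $\varrho(E_w)>1$ for some $w$, then the words $m\,w^n$ violate Theorem
\ref{weak}(b). Suppose that $\hat\varrho\le1$. Then for every $w$ the upper
left entry of $G_w^n$ grows at the rate $\varrho(G_w)$. This is clear if $w$
avoids the letter $0$, and otherwise $G_w$ has rank one. So Theorem
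\ref{weak}(b) holds, and with it (G1).

If $\hat\varrho<1$, then (G2) holds by Remark \ref{matrixform}. Conversely,
assume $\hat\varrho\le1$ and (G2). For words $x$ avoiding $0$ we have
$\nu[0x0]=c\,\rho^{-|x|}(1+|E_x|)$ with a constant $c$. Apply (G2) to a word
$w$ avoiding $0$, with $u\in\{0,0m\}$ and $v\in\{0,m0\}$. In three of the four
cases the term $|E_x|$ vanishes, and these force $\alpha_w(0)\alpha'_w(0)=c$.
The fourth case then gives $|E_w^n|=O(\theta^{n|w|})$. Hence
$\hat\varrho\le\theta$.
\end{proof}

There are pairs of non-negative $2\times2$ matrices with $\hat\varrho=1$ and
$\varrho(E_w)<1$ for every $w$ \cite{BM,BTV}. For such a pair, (G1) holds and
each periodic word satisfies (G2) with its own $\theta$, but $\nu$ is not a
BGM. So $\theta$ must be uniform.

Now multiply this pair by $1+\varepsilon$, which does not change $\pi$. Then
$\nu$ is not weak Gibbs, but the periods needed to violate Theorem
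\ref{weak}(b) tend to infinity as $\varepsilon\to0$. So the periods to be
tested cannot be bounded in terms of $\pi$.

In fact no finite procedure can replace Theorem \ref{weak}. The condition
$\hat\varrho\le1$ is undecidable for non-negative rational matrices \cite{BT}.
By the proposition, so is the weak Gibbs property for projections of Markov
measures with algebraic transition probabilities.

\subsection{One-sided continuity is not enough}

Take $G_0=J$ and
$G_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The number
$\psi_n(y)$ depends only on $y(0)$ and on the direction of $G_{y(1:n)}r$. If
$y(1:n)$ begins with $1^j0$, this is the direction of $(j+1,1)$. If $y(1:n)$
begins with a long run of ones, it is close to the direction of $(1,0)$. So
$\psi_n$ converges uniformly to a continuous function.

However, $\nu[1^n]\asymp n\rho^{-n}$, so (G2) fails. Thus the two-sided
conditioning in (ii) cannot be replaced by one-sided conditioning.

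%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks and open questions}\label{remarks}

\noindent{\bf Earlier conditions.}
Yoo \cite{Yo} proved that fibre-mixing maps send Markov measures to BGMs, and
Piraino \cite{Pi1,Pi2} extended this to Gibbs measures. Hong \cite{Ho} studied
how the Gibbs property is lost under other maps. Berghout and Verbitskiy
\cite{BV} gave sufficient conditions for one-sided continuity. That one-sided
continuity need not imply quasilocality was shown in \cite{FGM}. The closing
remarks of \cite{CU} raise the possibility of induced potentials with summable
variations that are not H\"older continuous. By the equivalence of (i) and
(ii), allowing such potentials produces no new Gibbsian projections.

\head{Matrix cocycles.}
For invertible locally constant cocycles, Kassel and Potrie \cite{KP} showed
that a uniform eigenvalue gap on periodic orbits implies domination. For
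invertible $2\times2$ matrices, domination and the Gibbs property are compared
in \cite{BKM}, and connections between periodic orbits appear on the boundary
of the hyperbolic locus in \cite{ABY}. These are the closest models for (iii).
For singular matrices a gap on periodic orbits is not sufficient, as our first
example shows.

\head{Weak Gibbs measures.}
Yayama \cite{Ya} related the weak Gibbs property of a projection to asymptotic
additivity and to compensation functions, building on work of Shin \cite{Sh}
and on \cite{Cu}. Periodic points also appear in her conditions, together with
auxiliary continuous functions on $Y$. Conditions (b) and (c) of Theorem
\ref{weak} involve no unknown function.

\head{Sources of the methods.}
Replacing an idempotent relation by its dominant part is modelled on the
stabilization of Leung \cite{Le} and Simon \cite{Si} for distance automata.
Step 2 of the proof of Theorem \ref{weak} is a standard device for finite
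semigroups. The quotient $\bb_1/\bb_0$ is an analogue of the minimal
representation of a rational series. The link between hidden Markov measures
and invariant polyhedral cones is due to Heller \cite{He}. Vidyasagar
\cite{Vi} constructed hidden Markov models for processes of finite rank under
mixing assumptions. Theorem \ref{real} is in the same spirit, and yields
strictly positive matrices.

\head{Sofic images.}
Theorem \ref{weak} covers every sofic image. The main theorem assumes, as does
\cite{CU}, that $Y$ is a TMC; by recoding it covers all images of finite type.
On a strictly sofic shift a BGM need not satisfy (G2), as the measure of
maximal entropy of the even shift shows. We do not know the right substitute
for (G2) there.

\head{Typical parameters.}
The example of Section \ref{jsr} without a uniform $\theta$ is finely tuned.
Given $\pi$, can the uniformity of $\theta$ be dropped for almost every
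$1$-step Markov measure?

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of some lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{growth}]
First let $p=w^\omega$. The relation $R_w$ is transitive.

If $D_w(i,j)=1$, there is a dominant class $C$ such that
$R_w(i,a)=R_w(a,j)=1$ for all $a\in C$. By \eqref{submult}, \eqref{dist} and
\eqref{dom},
\[
\mm^-_{w^{n+2}}(i,j)\ge\kappa^{2|w|}\max_{a,a'\in C}\mm^-_{w^n}(a,a')
\ge\kappa^{2|w|}(\#A)^{-2}e^{-\delta_{n|w|}}\lambda(w)^n .
\]

Now let $D_w(i,j)=0$. Follow a lift of $w^n$ from $i$ to $j$ at the times that
are multiples of $|w|$. It never returns to a strongly connected component of
$R_w$ after leaving it. So it consists of at most $\#A$ stretches, each inside
one component, joined by single steps. A stretch of positive length lies in a
class, and this class is not dominant because $D_w(i,j)=0$. There are
$O(n^{\#A})$ choices for the lengths and the end states of the stretches. Each
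choice contributes at most a constant times $\prod_ks_{n_k}(C_k)$, where the
classes $C_k$ are not dominant and $n-\#A\le\sum_kn_k\le n$. Hence
$\limsup\mm_{w^n}(i,j)^{1/n}<\lambda(w)$.

For a general chain, \eqref{submult} bounds $\mm_{p(n)}$ below by the product
of the matrices $\mm^-$ of its terms, and above by the product of the matrices
$\mm$. Expand the $(i,j)$ entry of these products. If $D_p(i,j)=1$, then some
non-zero summand uses only entries in the supports of the $D_w$. This gives
the lower bound. If $D_p(i,j)=0$, then every non-zero summand uses an entry
outside the support of some $D_w$. All entries of $\mm_{w^n}$ are at most
$e^{o(n)}\lambda(w)^n$, so this gives the upper bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compact}]
Choose a point in each cylinder of length $m$ of $X\times X$. Let $P_m\Phi$ be
the function that equals, on each such cylinder, the value of $\Phi$ at the
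chosen point. Then $P_m$ has finite rank, and
$\|\Phi-P_m\Phi\|_\infty\le\tau^m\|\Phi\|$. Below, $c$ denotes constants
independent of $w$.

Let $n=|w|$ and let $s,s'$ be lifts of $w$. Consider the weight
$e^{S_n\phi(sx)+S_n\phi(s'x')}$ as a function of $(x,x')$, extended by zero
where it is undefined. It is at most $c\,\mu[s]\mu[s']$, and for $m\ge1$ its
$m$-th variation is at most $c\,\tau_0^m\mu[s]\mu[s']$. Summing over $s$ and
$s'$, we get
\begin{gather*}
\|T_w\Phi\|_\infty\le c\,\nu[w]^2\|\Phi\|_\infty,\\
\var_mT_w\Phi\le c\,\nu[w]^2\bigl(\tau_0^m\|\Phi\|_\infty+\var_{n+m}\Phi\bigr).
\end{gather*}
Applied to $\Phi-P_n\Phi$, these bounds give
$\|T_w-T_wP_n\|\le c\,\tau^n\nu[w]^2$. Since $T_wP_n$ has finite rank, the
first assertion follows.

For the second assertion, it now suffices to show that the operators
$V=T_wP_{|w|}/\nu[w]^2$ form a totally bounded set. They satisfy
\[
\|V\Phi\|_\infty\le c\|\Phi\|_\infty,\qquad
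\var_mV\Phi\le c\,\tau_0^m\|\Phi\|_\infty .
\]
Hence $\|V-VP_j\|\le c\,\tau^j$. Moreover, the function
$(\mathrm{Id}-P_j)VP_j\Phi$ is bounded by $c\,\tau_0^j\|\Phi\|$, and its
$m$-th variation is at most $c\,\tau_0^{\max(m,j)}\|\Phi\|$. Therefore
\[
\|V-P_jVP_j\|\le c\,\tau^j+c\,(\tau_0/\tau)^j .
\]
The right side tends to $0$ as $j\to\infty$. For fixed $j$, the operators
$P_jVP_j$ lie in a bounded subset of a finite-dimensional space. This proves
total boundedness.
\end{proof}

\end{document}
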